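# All-order relations for open charm photoproduction in ultraperipheral collisions from neutron classes

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictions for inclusive $D^0$ production in ultraperipheral Pb–Pb collisions stop at next-to-leading order and depend on the scales, the charm mass and the fragmentation function. We derive a relation between the rapidity spectra produced by two different photon beams. It holds to all orders in $\alpha_s$ and for nuclei of finite size. The hard process enters through a single number, which we prove to be an average, with positive weights, of the energy exponent of the photonuclear cross section.

The spectra with and without a zero-neutron requirement therefore measure this exponent at one beam energy. The rapidity-weighted no-breakup probability is a universal function of it, which we give in closed form. The Pb–Pb cross section without nuclear modifications follows from one p–Pb spectrum, with an error of about 10% for an error of 0.05 in the exponent. We also show that the full neutron multiplicity distribution determines the cross section at every photon energy.

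## 1 Introduction

In an ultraperipheral collision (UPC), the Coulomb field of one ion acts as a photon beam on the other. Charm produced by these photons probes the nuclear gluon density at small $x$. CMS has measured the $D^0$ spectrum in Pb–Pb UPCs at 5.36 TeV, in events where the photon emitter releases no neutrons [1].

Cacciari, Innocenti and Staśto computed this spectrum in the G$\gamma$A-FONLL framework [2]. It combines next-to-leading order (NLO) photoproduction, the resummation of $\ln(p_T/m_c)$, and a photon flux corrected for electromagnetic dissociation (EMD). The framework has since been extended to diffraction and to p–Pb collisions [3]. Dipole calculations [4–6] and an NLO calculation matched to a parton shower [7] are also available.

The hard process is the main limitation. In Ref. [7] the NLO correction multiplies the cross section by 2.1–2.5, and the result is 40–80% of the data. Ref. [2] concludes that fragmentation, the charm mass and EMD can each bias the extraction of nuclear effects.

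Two earlier ideas are relevant here.

- Neutron tagging selects the impact parameter [8], and it resolves the twofold ambiguity of the photon energy in exclusive vector-meson production [9]. ATLAS has measured the no-breakup probability as a function of the photon energy reconstructed from jets [10]. A single inclusive $D^0$, however, receives contributions from a continuum of unmeasured photon energies.
- Ratios of cross sections reduce theoretical errors, as in the Pb–Pb to p–Pb ratio of Ref. [11] and the hadroproduction ratios of Ref. [12]. The cancellation is partial, because numerator and denominator weight the hard process differently.

In the present work we construct two averages of measurable spectra in which the photon flux weights the hard process identically. Their difference is an integral of the energy derivative of the photonuclear cross section against a non-negative kernel. The resulting relations hold at any perturbative order, and also in the presence of saturation. They take a measured reference spectrum as input, and we present no new numerical FONLL calculation.

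Section 2 describes the framework and Section 3 derives the relation. Section 4 gives the predictions for $D^0$ production. Section 5 compares them with existing calculations and lists the experimental requirements, and Section 6 concludes. The appendices contain the remaining proofs.

## 2 Framework for photonuclear charm production

### 2.1 Photoproduction cross section

We fix the meson transverse momentum $p_T$, denote its transverse mass by $m_T$, and take its rapidity $y$ positive along the photon. Let $s$ be the squared nucleon–nucleon energy and $z$ the photon energy divided by the beam energy per nucleon. Define

$$
x_{1,2}=\frac{m_T}{\sqrt s}\,e^{\pm y},\qquad v=\ln\frac1{x_2},\qquad \xi=\frac{x_1}{z}.
$$

Here $\xi\le1$ is the fraction of the photon's light-cone momentum carried by the meson. By boost invariance, the physical photonuclear cross section $d^2\sigma/dy\,dp_T$ is a function $\sigma(\xi,v)\ge0$.

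The squared photon–nucleon energy is $W^2=m_T^2e^v/\xi$. The energy exponent at fixed $\xi$ is therefore

$$
\lambda_{\rm loc}(\xi,v)=\partial_v\ln\sigma(\xi,v). \tag{1}
$$

We assume only that $\sigma$ is continuously differentiable in $v$, and that $\sigma$ and $\partial_v\sigma$ are bounded by powers of $1/\xi$ and $e^v$.

### 2.2 Photon flux and no-breakup probability

We use the impact-parameter dependent equivalent photon approximation of Ref. [13]. As in Refs. [2,13], EMD is assumed to factorize from the hard process. The hard scatterings are distributed over the target with a normalized transverse profile $T(a)$ that does not depend on $\xi$ or $v$.

An event class $j$ is accepted with probability $w_j(b)$ at impact parameter $b$. Its spectrum $\Sigma_j=d^2\sigma_j/dy\,dp_T$ is

$$
\Sigma_j(v)=\frac{Z^2\alpha}{\pi^2}\int\frac{d^2r}{r^2}\,\Omega_j(r)\int_0^1\frac{d\xi}{\xi}\,g\!\left(\frac{m_px_1r}{\xi}\right)\sigma(\xi,v), \tag{2}
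$$

where

$$
g(\zeta)=\zeta^2K_1^2(\zeta),\qquad \Omega_j(r)=\int d^2a\,T(a)\,w_j(|\mathbf r-\mathbf a|).
$$

The variable $r$ is the distance of the photon from the centre of the emitter. Accepted photons lie outside the emitter, where its field is that of a point charge. The flux is negligible long before $z=1$, so the $\xi$ integral can be extended to zero.

Let $\Gamma(b)$ be the probability of no hadronic interaction and $\nu(b)$ the mean number of electromagnetic excitations of the emitter. The classes with any number of neutrons (An) and with none (0n) on the emitter side have

$$
w_{An}=\Gamma(b),\qquad w_{0n}=\Gamma(b)\,e^{-\nu(b)} .
$$

Ref. [2] computes $\Sigma_{0n}$ in the pointlike approximation, $T=\delta^{(2)}(\mathbf a)$ and $\Gamma=\theta(b-r_0)$, with $r_0=2R=14.2$ fm. For numerical illustrations we take this $\Gamma$ and $\nu=(17.4\ {\rm fm})^2/b^2$ [6]. Then $\nu_0\equiv\nu(r_0)=1.5$.

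Since $x_1=m_T^2e^v/s$, the argument of $g$ depends on $r$ and $s$ only through $r/s$. With $\sqrt{s_0}=5.36$ TeV we set

$$
\tau=\ln\frac{r\,s_0}{r_0\,s},\qquad \kappa=\frac{m_p\,m_T^2\,r_0}{s_0}.
$$

Equation (2) becomes

$$
\Sigma_j(v)=\int d\tau\,\Omega_j(\tau)\,F(v+\tau,v), \tag{3}
$$

$$
F(u,v)=\frac{2Z^2\alpha}{\pi}\int_0^1\frac{d\xi}{\xi}\,g\!\left(\frac{\kappa e^u}{\xi}\right)\sigma(\xi,v). \tag{4}
$$

For a given emitter and photonuclear cross section, $F$ is the same for all classes and beam energies. It falls doubly exponentially at large $u$, which ensures the convergence of the integrals below.

### 2.3 Limitation of a single spectrum

The rapidity slope of a spectrum mixes the rise of $\sigma$ with the fall of the flux. For the pointlike An flux this degeneracy is exact.

Appendix B shows that, for every $\delta>0$, another non-negative cross section gives the same spectrum at all rapidities. Its local exponents are averages of the original ones plus $\delta$, and its $\xi$ distribution is softer. Hence this spectrum alone cannot bound the exponent from above. A smaller slope signals shadowing only if one trusts the calculated $\xi$ distribution, which depends on fragmentation and on the resolved photon. A second photon beam removes this dependence.

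## 3 Exchange relation between two photon beams

### 3.1 Statement

Consider two beams described by Eq. (3) with the same $F$. We call them *ordered* if the following conditions hold:

1. Each $\Omega_j$ vanishes below some value of $\tau$ and increases monotonically to 1.
2. $\Omega_2=\rho\,\Omega_1$, where $\rho(\tau)$ is non-decreasing and $\Omega_2\neq\Omega_1$.

Beam 2 is then the softer one. The pair (An, 0n) is ordered in the pointlike approximation, because $e^{-\nu(b)}$ increases with $b$. Appendix A proves the same for a uniform spherical target of finite size.

We average each spectrum over rapidity with the profile of the *other* beam:

$$
I_1(\lambda)=\int d\Omega_2(\tau)\,e^{-\lambda\tau}\,\Sigma_1(v+\tau),\qquad
I_2(\lambda)=\int d\Omega_1(\tau)\,e^{-\lambda\tau}\,\Sigma_2(v+\tau). \tag{5}
$$

Both quantities are built from measurable spectra and known geometry.

**Exchange relation.** For ordered beams there is a kernel $Q(\ell,\tau)\ge0$, depending only on $\Omega_1$ and $\Omega_2$, such that for every $\sigma$ and $\lambda$

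$$
I_1(\lambda)-I_2(\lambda)=\frac{2Z^2\alpha}{\pi}\int d\ell\,d\tau\,\frac{d\xi}{\xi}\;Q(\ell,\tau)\,e^{-\lambda\tau}\,g\!\left(\frac{\kappa e^{v+\ell}}{\xi}\right)\sigma(\xi,v+\tau)\,\big[\lambda_{\rm loc}(\xi,v+\tau)-\lambda\big]. \tag{6}
$$

Everything in front of the bracket is non-negative. This has two consequences.

First, every solution $\bar\lambda$ of $I_1=I_2$ satisfies

$$
\bar\lambda=\langle\lambda_{\rm loc}\rangle , \tag{7}
$$

where the average is taken with the positive weight in Eq. (6), evaluated at $\lambda=\bar\lambda$.

Second, if $\lambda_-\le\lambda_{\rm loc}\le\lambda_+$ in the region sampled, then

$$
I_2(\lambda_-)\le I_1(\lambda_-),\qquad I_2(\lambda_+)\ge I_1(\lambda_+). \tag{8}
$$

These bounds are sharp. They become equalities for $\sigma=e^{\lambda_\pm v}\phi(\xi)$, whatever the function $\phi$.

Equation (7) needs no bound on $\lambda_{\rm loc}$. This is useful because $\lambda_{\rm loc}$ grows at the edge of phase space, where $\sigma$ vanishes. Since Eq. (6) is linear in $\sigma$, both consequences survive integration over $v$ and $p_T$ with any non-negative weight, in particular over experimental bins.

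For a pure power law, $I_1=I_2$ expresses the commutativity of convolution. It is then the "cross relation" of blind channel identification [14]. Equation (6) gives the remainder for an arbitrary cross section and fixes its sign.

### 3.2 Derivation

By condition 1, we may introduce independent random variables $X_1$ and $X_2$ with distribution functions $\Omega_1$ and $\Omega_2$. Define

$$
H_\ell(\tau)=e^{-\lambda\tau}F(v+\ell,v+\tau).
$$

Insert Eq. (3), with integration variable $t$, into Eq. (5) and put $\ell=\tau+t$. Using $\Omega_j(\ell-\tau)=\Pr[X_j\le\ell-\tau]$, we find

$$
I_1=\int d\ell\;\mathbb E\big[\theta(\ell-X_1-X_2)\,H_\ell(X_2)\big],\qquad
I_2=\int d\ell\;\mathbb E\big[\theta(\ell-X_1-X_2)\,H_\ell(X_1)\big].
$$

The first argument of $F$, which controls the photon flux, is now the same in both expressions. Writing $H_\ell(X_2)-H_\ell(X_1)$ as the integral of $H'_\ell$ gives

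$$
I_1-I_2=\int d\ell\,d\tau\;Q(\ell,\tau)\,H'_\ell(\tau),
$$

with

$$
Q=\Pr[X_1\le\tau<X_2,\ X_1+X_2\le\ell]-\Pr[X_2\le\tau<X_1,\ X_1+X_2\le\ell]. \tag{9}
$$

Together with Eq. (4), this is Eq. (6). No ordering of the beams has been used so far.

To find the sign of $Q$, integrate in each term over the larger of the two variables:

$$
Q=\int_{t>\tau}\big[\Omega_1(t_*)\,d\Omega_2(t)-\Omega_2(t_*)\,d\Omega_1(t)\big],\qquad t_*=\min(\tau,\ell-t).
$$

Since $t_*\le\tau$, condition 2 gives $\Omega_2(t_*)\le\rho(\tau)\,\Omega_1(t_*)$. For $\tau<t_1<t_2$ it also gives

$$
\Omega_2(t_2)-\Omega_2(t_1)\ge\rho(t_1)\big[\Omega_1(t_2)-\Omega_1(t_1)\big]\ge\rho(\tau)\big[\Omega_1(t_2)-\Omega_1(t_1)\big].
$$

The first term of $Q$ is thus at least $\rho(\tau)\int\Omega_1(t_*)\,d\Omega_1(t)$, and the second term is at most this quantity. Hence $Q\ge0$. Condition 2 is known in probability as the reversed hazard rate order, and inequalities of this kind are studied in Ref. [15].

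Finally, $Q\to\Omega_1(\tau)-\Omega_2(\tau)$ as $\ell\to\infty$, so $Q$ is not identically zero and the average (7) is well defined. Equation (9) also shows that $Q\le\Omega_1(\tau)[1-\Omega_2(\tau)]$. The average is therefore localized in the rapidity window where the two profiles rise.

### 3.3 The exponent in collinear factorization

At any perturbative order,

$$
\sigma(\xi,v)=\sum_i\int_{x_2}^1\frac{dx}{x}\;C_i\!\left(\xi,\frac{x_2}{x}\right)\,xf_i(x,\mu_F).
$$

The coefficients $C_i$ contain the direct and resolved terms, the photon parton densities, the charm mass, the FONLL matching and the fragmentation. We take the fragmentation prescription to respect longitudinal boost invariance, as the physical cross section does.

Differentiating with respect to $v$ at fixed $x_2/x$ acts only on $xf_i$. There is no boundary term, since $f_i(1)=0$. Equation (7) becomes

$$
\bar\lambda=\sum_i\int\frac{dx}{x}\,\omega_i(x)\,\lambda_i(x),\qquad
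\lambda_i=-\frac{\partial\ln(xf_i)}{\partial\ln x},\qquad
\sum_i\int\frac{dx}{x}\,\omega_i=1 .
$$

The weights $\omega_i$ need not be positive beyond leading order, but they are always normalized. Any change of the coefficients at fixed $f_i$ therefore shifts the exponent by

$$
\delta\bar\lambda=\sum_i\int\frac{dx}{x}\,\delta\omega_i(x)\,\big[\lambda_i(x)-\bar\lambda\big]. \tag{10}
$$

A change in the normalization of the hard process drops out exactly. A change in its shape matters only in proportion to the variation of the parton slopes, and has no effect if they are equal. The remaining factorization-scale dependence is that of the slopes $\lambda_i$, and it is compensated order by order.

## 4 Predictions for $D^0$ production in Pb–Pb ultraperipheral collisions

### 4.1 The no-breakup spectrum

Take An as beam 1 and 0n as beam 2. In the pointlike approximation with $\nu\propto1/b^2$,

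$$
\Omega_{An}=\theta(\tau),\qquad \Omega_{0n}=\theta(\tau)\exp(-\nu_0e^{-2\tau}).
$$

The equation $I_1=I_2$ reads

$$
\Sigma_{0n}(y)=e^{-\nu_0}\,\Sigma_{An}(y)+2\nu_0\int_0^\infty d\tau\;e^{-\nu_0e^{-2\tau}-(2+\bar\lambda)\tau}\;\Sigma_{An}(y+\tau). \tag{11}
$$

As $\bar\lambda$ runs over the real line, the right side decreases strictly from infinity to $e^{-\nu_0}\Sigma_{An}(y)$. This limit is smaller than $\Sigma_{0n}(y)$, so there is exactly one solution.

Equation (11) can be used in two ways. Given a range of exponents, it bounds the EMD correction from both sides at all orders. Given the two measured spectra, it determines the average exponent of the nuclear cross section with no QCD input. For a target of finite size one uses Eq. (5) in the same way.

### 4.2 A universal no-breakup probability

Multiply Eq. (5) by $e^v$ and integrate over $v$. The rapidity shifts factor out, leaving

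$$
\frac{\int dy\,e^y\,\Sigma_{0n}}{\int dy\,e^y\,\Sigma_{An}}=P(1+\bar\lambda),\qquad
P(\beta)=\frac{\int d\Omega_{0n}\,e^{-\beta\tau}}{\int d\Omega_{An}\,e^{-\beta\tau}} . \tag{12}
$$

Here $\bar\lambda$ is again a positive average of $\lambda_{\rm loc}$. For $\beta>0$, integration by parts shows that $P$ is the mean of the increasing function $\rho$ with weight $e^{-\beta\tau}\Omega_{An}$. It therefore decreases strictly with $\beta$.

For a uniform spherical target of radius $R=r_0/2$, Appendix B gives

$$
P(\beta)=\frac{\sum_{n\ge0}c_n\,J(\beta/2+n)}{\sum_{n\ge0}c_n/(\beta/2+n)}, \tag{13}
$$

$$
c_n=\frac{[(1+\beta/2)_n]^2}{4^n\,n!\,(5/2)_n},\qquad J(x)=\int_0^1dt\,t^{x-1}e^{-\nu_0t},
$$

where $(x)_n$ is the rising factorial. The pointlike result keeps only $n=0$. The series converge geometrically, and the first six or seven terms give Table 1.

| $\bar\lambda$ | 0 | 0.2 | 0.4 |
|---|---|---|---|
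| Pointlike target | 0.663 | 0.625 | 0.593 |
| Finite target | 0.645 | 0.604 | 0.569 |

*Table 1: The weighted no-breakup probability of Eq. (12) for $\nu_0=1.5$.*

The function $P$ does not depend on $p_T$, the quark mass, the meson species or the perturbative order. For the finite target of Table 1, any hard process with $0\le\bar\lambda\le0.4$ has a weighted no-breakup probability between 0.569 and 0.645.

### 4.3 The absolute cross section from p–Pb collisions

Now take p–Pb collisions, with the photon emitted by lead, as beam 1. For $\sqrt s=8.16$ TeV and a cutoff $b_p=7.8$ fm, the profile $\Omega_1$ is a step at

$$
\tau_p=\ln\frac{b_p\,s_0}{r_0\,s}=-1.44 .
$$

The Pb–Pb profile vanishes for $r<R$, that is for $\tau<-0.69$. The two beams are therefore ordered. They remain ordered for any smooth p–Pb edge that is complete by $r=16$ fm.

We apply the exchange relation to the cross section $A\sigma_{\gamma p}$, which defines the baseline without nuclear modifications. In centre-of-mass rapidities the result is

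$$
\Sigma^{\rm PbPb}_{0n}(y)=A\,\bar R\int d\Omega_{0n}(\tau)\;e^{-\bar\lambda_p(\tau-\tau_p)}\;\Sigma^{p\rm Pb}\!\Big(y+\tau-\tau_p-\tfrac12\ln\frac{s}{s_0}\Big). \tag{14}
$$

The integral decreases strictly from infinity to zero as a function of $\bar\lambda_p$. Exactly one value therefore reproduces the baseline, and by Eq. (7) it is a positive average of the *proton* exponent.

The factor $\bar R$ is the ratio of the true spectrum to the baseline. By Eq. (2), it is a positive average of $\sigma_{\gamma\rm Pb}/(A\sigma_{\gamma p})$ over $\xi$ at the measured $x_2$. This remains true if the nuclear modification depends on position.

Equation (14) expresses the cross section computed in Ref. [2] to all orders in $\alpha_s$. The sensitivity of the baseline to $\bar\lambda_p$ is the mean of $\tau-\tau_p$ under the integrand. Suppose that $e^{-\bar\lambda_py}\,\Sigma^{p\rm Pb}(y)$ is non-increasing, which can be checked in the data. This mean is then at most its value under $d\Omega_{0n}$ alone. Using the result of Appendix B,

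$$
\left|\frac{\partial\ln\Sigma}{\partial\bar\lambda_p}\right|\le\int d\Omega_{0n}\,\tau-\tau_p=0.51+1.44=1.95 . \tag{15}
$$

An error of 0.05 in $\bar\lambda_p$ thus changes the baseline by at most about 10%. The scales, the charm mass and the fragmentation function enter only through $\bar\lambda_p$, as described in Section 3.3.

### 4.4 HERA as a reference

An electron beam is not ordered with respect to the ion beams, but a weaker bound survives. Put $t=\ln(W_0^2/W^2)$ and let $n(t)=zf_\gamma(z)$ be the photon flux. For either beam,

$$
\Sigma(v)=\int dt\,n(t)\,\sigma\big(m_T^2e^{v+t}/W_0^2,\,v\big).
$$

Choose $W_0$ so that the electron flux $n_e$ is supported in $|t|\le t_0$. If $|\lambda_{\rm loc}-\lambda|\le\delta$ for the proton, the baseline spectrum $\Sigma^{\rm base}_{0n}$ obeys

$$
B_-\le\int dt'\,n_e(t')\,e^{-\lambda t'}\,\Sigma^{\rm base}_{0n}(v+t')\le B_+,
$$

$$
B_\pm=A\int dt\,n_{0n}(t)\,e^{-\lambda t\pm\delta(|t|+t_0)}\,\Sigma_{ep}(v+t).
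$$

Indeed, both sides are double integrals over $t$ and $t'$ with the same value of $\xi$. Apart from the factor containing $\delta$, their integrands differ by at most $e^{\pm\delta|t-t'|}$, and $|t-t'|\le|t|+t_0$. This bound refers to a common meson species, which for the existing HERA data is the $D^*$.

### 4.5 The full neutron multiplicity

Suppose that each electromagnetic excitation releases neutrons with a $b$-independent distribution, in which one neutron has nonzero probability. Suppose also that $\nu(b)$ is strictly decreasing.

Then the spectra of the classes 0n, 1n, 2n, …, at one value of $(y,p_T)$ and one beam energy, determine $\sigma(\xi,v)$ for almost every $\xi$. In other words, they determine the cross section at every photon energy.

The proof is in Appendix C. It involves an inverse Laplace transform, so this is a uniqueness statement rather than a practical reconstruction.

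## 5 Comparison with existing calculations and experimental requirements

The no-breakup factors of Ref. [2] range from 0.45 to 0.83. They were computed for one choice of parton densities, mass and fragmentation, and then applied to the others. Equations (11) and (12) hold for every such choice. Likewise, the normalization of the hard process, which differs substantially between Refs. [2] and [7], does not enter Eq. (14).

In exchange, the relations need additional measurements. We know of no published $D^0$ spectrum for the An class or for p–Pb UPCs, so we do not extract $\bar\lambda$ or $\bar R$ here. Four points will matter in such an analysis.

**Electromagnetic input.** At $\bar\lambda=0.2$, Eq. (13) gives $\partial P/\partial\bar\lambda\simeq-0.19$ and $\partial P/\partial\ln\nu_0\simeq-0.25$. A 3% error in $\nu_0$ therefore shifts the extracted exponent by 0.04. A realistic $\Gamma(b)$ must replace the sharp cutoff of Table 1, and the profiles should be calibrated, for example with jet events [10].

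**Target profile.** Equation (6) holds for any $T$. For a diffuse nuclear surface, its sign requires checking the ordering of two known functions of $r$. We have neglected any dependence of $T$ on $x$, since Ref. [13] finds that the flux does not resolve the spatial dependence of nuclear modifications.

**Event selection.** The selection on the target side must not depend on $b$. The CMS requirement of target neutrons violates this for coherent diffractive events. These must be measured and added back, corrected as in Refs. [3,5], or vetoed in both classes. To limit hadronic background, An can be replaced by the class with at most $K\ge1$ neutrons (Appendix A).

**Acceptance.** Equation (11) uses the An spectrum at more forward rapidities. Only 2.7% of the measure $d\Omega_{0n}$ lies beyond $\tau=2$, so a window of about two units carries nearly all of it. Equation (12) needs the whole rapidity range that contributes to the weighted integrals.

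## 6 Conclusions

We have derived an exact relation between the inclusive spectra produced by two ordered photon beams, within the flux factorization used in existing UPC calculations. The hard process enters only through a positive average of its energy exponent.

Applied to neutron classes, the relation turns electromagnetic dissociation into a measurement of the small-$x$ rise of the nuclear cross section. Applied to p–Pb collisions, it gives the Pb–Pb baseline to all orders in $\alpha_s$. The dependence on the charm mass, fragmentation and higher orders identified in Ref. [2] is reduced to Eq. (10), which vanishes for a common parton slope.

## Appendix A) Ordering of the beams for a finite target

Let $T(a)\propto\sqrt{R^2-a^2}$ for $a<R$. Let $w_1$ and $w_2$ vanish for $b<2R$ and increase to 1, with $w_2/w_1$ non-decreasing.

These hypotheses hold for (An, 0n). They also hold when beam 1 has at most $K$ neutrons, for independent excitations whose rates decrease with $b$. In that case $w_1/w_2$ is a polynomial in the rates with non-negative coefficients.

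*Condition 1.* Both $T$ and $1-w_j$ are positive superpositions of centred discs. The overlap of two discs decreases with their separation. Hence $1-\Omega_j$ decreases with $r$. It equals 1 for $r<R$ and tends to zero at large $r$.

*Condition 2.* Write $\Omega_j(r)=\int db\,b\,w_j(b)\,\mathcal T(r,b)$, where $\mathcal T$ is the azimuthal integral of $T$. It is supported on $|r-b|<R$. Define

$$
d=r-b,\qquad \Delta=R^2-d^2,\qquad \chi=\frac{\Delta}{4rb}\le\frac18 ,
$$

where the bound uses $b\ge2R$ and $r\ge R$. Since $R^2-a^2=4rb\,[\chi-\sin^2(\varphi/2)]$, the substitution $\sin(\varphi/2)=\sqrt\chi\,\sin\vartheta$ gives

$$
\mathcal T\propto\sqrt{rb}\;h(\chi),\qquad h(\chi)=\sum_{n\ge0}h_n\chi^{n+1},\qquad h_n=\frac{[(1/2)_n]^2}{n!\,(n+1)!}\le h_0=1 .
$$

Let $e_1$ and $e_2$ be the first and second derivatives of $\ln h$ with respect to $\ln\chi$. They are the mean and variance of $n+1$ with weights $h_n\chi^n$. Hence

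$$
e_1\ge1,\qquad 0\le e_2\le\sum_n n^2\,8^{-n}=\frac{72}{343}<1 .
$$

Direct differentiation gives

$$
\partial_r\partial_b\ln\chi=\frac2\Delta+\frac{4d^2}{\Delta^2},\qquad
\partial_r\ln\chi\;\partial_b\ln\chi=-\frac{4d^2}{\Delta^2}+\frac{2d^2}{\Delta\,rb}+\frac1{rb}.
$$

Therefore

$$
\partial_r\partial_b\ln\mathcal T\ge\frac{2e_1}{\Delta}+(e_1-e_2)\frac{4d^2}{\Delta^2}>0 .
$$

For $r<r'$ and $b<b'$, consider

$$
D=\mathcal T(r,b)\,\mathcal T(r',b')-\mathcal T(r,b')\,\mathcal T(r',b).
$$

If the second product vanishes, then $D\ge0$. Otherwise the whole rectangle $[r,r']\times[b,b']$ lies in the support, and integrating the mixed derivative over it again gives $D\ge0$. The composition formula of total positivity [16] now yields

$$
\Omega_1(r)\Omega_2(r')-\Omega_2(r)\Omega_1(r')=\int_{b<b'}db\,db'\,bb'\,\big[w_1(b)w_2(b')-w_1(b')w_2(b)\big]\,D\ge0 .
$$

This is condition 2.

## Appendix B) Mellin transforms of the flux

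*Derivation of Eq. (13).* For $\beta>0$ and $s=s_0$,

$$
\int d\Omega_j\,e^{-\beta\tau}=\beta\,r_0^\beta\int db\,b\,w_j(b)\int d^2a\,\frac{T(a)}{|\mathbf b+\mathbf a|^{2+\beta}} .
$$

The azimuthal average of $|\mathbf b+\mathbf a|^{-2-\beta}$ is

$$
b^{-2-\beta}\sum_n\left[\frac{(1+\beta/2)_n}{n!}\right]^2\left(\frac ab\right)^{2n}.
$$

For a uniform sphere, $\langle a^{2n}\rangle=R^{2n}\,n!/(5/2)_n$. Substituting $t=r_0^2/b^2$ gives

$$
\int d\Omega_{0n}\,e^{-\beta\tau}=\frac\beta2\sum_nc_n\,J(\beta/2+n).
$$

The An result is the same with $\nu_0=0$, and the ratio is Eq. (13). Differentiating at $\beta=0$ gives the number used in Eq. (15):

$$
\int d\Omega_{0n}\,\tau=\frac12\int_0^{\nu_0}\frac{1-e^{-t}}{t}\,dt-\frac12\sum_{n\ge1}\frac{n!\,J(n)}{4^n\,(5/2)_n}=0.541-0.027\simeq0.51 .
$$

*Degeneracy of a single spectrum.* The pointlike An spectrum is proportional to $\int(d\xi/\xi)\,N(\eta/\xi)\,\sigma(\xi,v)$, where

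$$
N(\eta)=\int_\eta^\infty d\zeta\,\zeta K_1^2(\zeta),\qquad \eta=m_px_1r_0\propto e^v .
$$

With $x=\beta/2$, the standard integral of a product of two Bessel functions gives

$$
\tilde N(\beta)=\int_0^\infty d\eta\,\eta^{\beta-1}N(\eta)=\frac{\sqrt\pi}{8}\,\frac{\Gamma(x)^2\,\Gamma(x+2)}{\Gamma(x+3/2)} ,
$$

where $\Gamma$ denotes Euler's function. For $\epsilon=\delta/2<x$,

$$
\frac{\tilde N(\beta-\delta)}{\tilde N(\beta)}=\frac{\Gamma(x-\epsilon)}{\Gamma(x)}\;\frac{\Gamma(x+2-\epsilon)}{\Gamma(x+2)}\;\exp\int_0^\infty\frac{dt}{t}\,e^{-xt}\,(e^{\epsilon t}-1)\,\frac{1-e^{-3t/2}}{1-e^{-t}} .
$$

The last factor follows from the integral representation of the digamma function.

Each factor is the Laplace transform in $x$ of a positive measure on $t\ge0$. For the first two this is Euler's beta integral, and for the third it follows by expanding the exponential. Setting $\xi'=e^{-t/2}$, the product equals $\int_0^1d\mu(\xi')\,\xi'^{\,\beta}$ with $\mu\ge0$. Inverting the Mellin transform gives

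$$
N(\eta)=\eta^\delta\int_0^1d\mu(\xi')\,N(\eta/\xi').
$$

Consequently the non-negative cross section

$$
\sigma_\delta(\xi,v)=\eta^\delta\int d\mu(\xi')\,(\xi/\xi')^{-\delta}\,\sigma(\xi/\xi',v)
$$

produces the same spectrum as $\sigma$. Since $\eta\propto e^v$, its local exponent is $\delta$ plus an average of $\lambda_{\rm loc}$.

## Appendix C) Uniqueness from the neutron multiplicity

Let two cross sections give the same spectra in all classes. At fixed $v$, denote their difference by $\Delta\sigma(k)$, with $k=m_px_1/\xi\ge m_px_1$. Define

$$
U(b)=\int dk\,k\,\Delta\sigma(k)\int d^2a\,T(a)\,K_1^2(k|\mathbf b+\mathbf a|).
$$

Under the hypothesis of Section 4.5, the probability of $n$ neutrons is $e^{-\nu}$ times a polynomial in $\nu$ of degree exactly $n$. Equality of all the spectra therefore implies

$$
\int d^2b\,\Gamma(b)\,e^{-\nu}\,\nu^n\,U(b)=0\qquad\text{for every }n\ge0 .
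$$

The range of $\nu$ is bounded, so polynomials in $\nu$ are dense among continuous functions. Hence $U(b)=0$ for all large $b$.

We now use three standard identities, the second for $a<b$:

$$
K_1^2(\zeta)=2\int_0^\infty dt\,\cosh(2t)\,K_0(2\zeta\cosh t),
$$

$$
\int\frac{d\varphi}{2\pi}\,K_0(q|\mathbf b+\mathbf a|)=\mathrm I_0(qa)\,K_0(qb),\qquad
K_0(qb)=\int_0^\infty dt\,e^{-qb\cosh t}.
$$

They show that $U$ is the Laplace transform in $b$ of a measure obtained from $k\,\Delta\sigma(k)\,dk$ in three steps:

1. multiplicative convolution with a nonzero measure on $[2,\infty)$;
2. multiplication by the positive function $\int d^2a\,T(a)\,\mathrm I_0(qa)$;
3. multiplicative convolution with a nonzero measure on $[1,\infty)$.

By uniqueness of the Laplace transform, the final measure vanishes. Titchmarsh's theorem states that the convolution of two nonzero measures with supports bounded below is nonzero. Applied in the variable $\ln k$, it shows that steps 1 and 3 are injective. Step 2 is also injective, so $\Delta\sigma=0$ almost everywhere.

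## References

[1] CMS Collaboration, arXiv:2509.08626.

[2] M. Cacciari, G. M. Innocenti and A. M. Staśto, arXiv:2506.09893.

[3] V. Guzey, G. M. Innocenti, A. M. Staśto and M. Strikman, arXiv:2606.05469.

[4] P. Gimeno-Estivill, T. Lappi and H. Mäntysaari, arXiv:2503.16108.

[5] P. Caucal, P. Gimeno-Estivill, T. Lappi and F. Salazar, arXiv:2611.29527.

[6] V. P. Goncalves, L. Santana and W. Schäfer, arXiv:2603.17612.

[7] E. Bothmann and P. Meinzinger, arXiv:2612.11036.

[8] A. J. Baltz, S. R. Klein and J. Nystrand, Phys. Rev. Lett. 89 (2002) 012301.

[9] V. Guzey, M. Strikman and M. Zhalov, arXiv:1312.6486.

[10] ATLAS Collaboration, arXiv:2409.11060 and arXiv:2604.24435.

[11] A. Adeluyi and T. Nguyen, arXiv:1210.3327.

[12] M. Cacciari, M. L. Mangano and P. Nason, Eur. Phys. J. C 75 (2015) 610.

[13] K. J. Eskola, V. Guzey, I. Helenius, P. Paakkinen and H. Paukkunen, arXiv:2404.09731.

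[14] G. Xu, H. Liu, L. Tong and T. Kailath, IEEE Trans. Signal Process. 43 (1995) 2982.

[15] J. G. Shanthikumar and D. D. Yao, Adv. Appl. Probab. 23 (1991) 642.

[16] S. Karlin, *Total Positivity*, Stanford University Press (1968).
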